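\documentclass[aps,pre,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\artanh}{artanh}
\def\s{\sigma}
\def\p{\partial}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}

\begin{document}
\title{The Cavity Master Equation: exact average and a sharp criterion for its fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The Cavity Master Equation (CME) approximates the continuous time dynamics of spins on a graph. Its stationary states have been identified with the fixed points of Belief Propagation (BP) under the extra assumption that they obey detailed balance. We remove this assumption and find where it fails. If all couplings have the same magnitude, every stationary state is a BP fixed point, for any finite graph, fields and temperature, and for a class of rates that includes those of Glauber and Metropolis. For arbitrary couplings and Glauber rates the same is true up to the Kesten-Stigum threshold of the graph. Both results extend to the more recent closure of Aurell, Machado and Mulet. For the CME the threshold is sharp: spurious stationary states appear immediately beyond it, and further on they can be stable. We also prove convergence to BP in ferromagnets, and obtain the exact average of the CME over Erd\H{o}s-R\'enyi graphs.
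\end{abstract}
\maketitle

\section{Introduction}

Away from equilibrium, a model of interacting particles is defined by an energy and by a rule of motion. When the rule obeys detailed balance it shapes the transient but leaves no trace in the final state. An approximate theory of the dynamics need not inherit this property. Such theories discard correlations, and an error that is harmless at short times may drive the solution to a state that does not exist in equilibrium.

For discrete variables in continuous time the exact description is the Master Equation \cite{Glauber}, whose size is exponential in the number of spins. On sparse graphs one can follow a few macroscopic observables \cite{Semerjian,Hatchett}, at the price of losing local information. One can also apply the cavity method to whole trajectories \cite{Neri,Metz}, which is exact on trees but requires objects whose dimension grows with time.

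The Cavity Master Equation (CME) \cite{CME} lies between these options, since it keeps two numbers per directed edge. It has been applied to ferromagnets, spin glasses and local search algorithms \cite{CME,CMEappl}. It was later extended to larger clusters \cite{Hier}, and refined by Aurell, Machado and Mulet \cite{AMM}.

Its relation to equilibrium was studied by Dom\'inguez, Machado and Mulet \cite{DMM}. They derived an approximate average equation for the ferromagnet on Erd\H{o}s-R\'enyi graphs, and observed numerically that the CME relaxes to the solution of Belief Propagation (BP). They also argued that its stationary states solve the BP equations for any rule with detailed balance. That argument assumes that the stationary solution of the closure is itself in detailed balance, so that a vanishing sum vanishes term by term. For a closure in discrete time it is likewise known that BP fixed points are stationary \cite{Three}. To our knowledge, other stationary states have been neither excluded nor found for the CME or its refinements, and convergence has not been proved.

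In this work we address these questions. We first average the CME over Erd\H{o}s-R\'enyi graphs with no further approximation (Theorem~\ref{th:av}). Our main result, Theorem~\ref{th:rigid}, proves that the stationary states are exactly the BP fixed points, both for the CME and for the closure of \cite{AMM}. It holds at all temperatures for couplings of equal magnitude, and up to the Kesten-Stigum threshold for arbitrary couplings. We then prove convergence in ferromagnets (Theorem~\ref{th:conv}). Finally we show that for the CME the threshold cannot be improved, and that the equivalence with BP does depend on the dynamic rule (Theorem~\ref{th:spur}).

\section{The Model Dynamics}

Let $\s_i=\pm1$ be spins on a finite simple graph, with symmetric couplings $J_{ij}\neq0$ and fields $h_i$, both in units of the temperature. Put $\theta_{ij}=\tanh|J_{ij}|$. Positive flip rates that obey detailed balance, and depend on the neighbours only through the local field, have the form
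\begin{equation}
r_i=g(H_i)\,e^{-\s_iH_i},\qquad H_i=h_i+\sum_{k\in\p i}J_{ik}\s_k ,
\end{equation}
with $g>0$. Glauber rates have $g=1/(2\cosh H)$ and Metropolis rates have $g=e^{-|H|}$. We call the rates \emph{attractive} if $g(H)e^{H}$ is nondecreasing and $g(H)e^{-H}$ is nonincreasing. In both examples they are attractive and $\log g$ is even and concave.

Let the message $x^s_{i\to j}\in[-1,1]$ be the mean of $\s_i$ under the cavity probability $p(\s_i|\s_j=s)$. The CME \cite{CME} reads
\begin{equation}
\dot x^s_{i\to j}=(1-x^s_{i\to j})R^s_\uparrow-(1+x^s_{i\to j})R^s_\downarrow,
\label{eq:cme}
\end{equation}
\begin{equation}
R^s_\uparrow=\E_-\big[g(H_i)e^{H_i}\big],\qquad R^s_\downarrow=\E_+\big[g(H_i)e^{-H_i}\big].
\label{eq:rates}
\end{equation}
Under $\E_\pm$ we set $\s_j=s$, and the spins $k\in\p i\setminus j$ are independent with means $x^\pm_{k\to i}$. The magnetization $m_i$ obeys the same equation with all the neighbours averaged, and does not feed back on the messages. A product initial state corresponds to $x^s_{i\to j}(0)=m_i(0)$.

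We will use two elementary properties. First, writing $\alpha$ for a component, (\ref{eq:cme}) has the form
\begin{equation}
\dot x_\alpha=V_\alpha(x)=D_\alpha(x)\,[F_\alpha(x)-x_\alpha],\qquad
D=R_\uparrow+R_\downarrow,\quad F=\tanh\Big(\frac12\log\frac{R_\uparrow}{R_\downarrow}\Big).
\end{equation}
The map $F$ sends the closed cube of messages into its interior, and the stationary states are its fixed points. Since $D_\alpha$ is bounded away from zero, as $t\to\infty$
\begin{equation}
\liminf F_\alpha(x(t))\le\liminf x_\alpha(t)\le\limsup x_\alpha(t)\le\limsup F_\alpha(x(t)).
\label{eq:trap}
\end{equation}

Second, if all $J_{ij}>0$ and the rates are attractive, then $R_\uparrow$ increases and $R_\downarrow$ decreases with the incoming messages. Hence $F$ preserves the componentwise order, and the system is cooperative: $\p V_\alpha/\p x_{\alpha'}\ge0$ for $\alpha\ne\alpha'$. Kamke's comparison principle \cite{Smith} then says that $\dot z\le V(z)$ and $z(t_0)\le x(t_0)$ imply $z(t)\le x(t)$ for all $t\geq t_0$.

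We also note that, for $q\ge0$,
\begin{equation}
0\le\tanh(y+q)-\tanh(y-q)\le2\tanh q .
\label{eq:tanh}
\end{equation}

\section{The Exact Average of the Cavity Master Equation}

In this section the graph is Erd\H{o}s-R\'enyi with $N$ vertices and mean connectivity $\lambda$. We take Glauber rates, a coupling $J>0$ with $\theta=\tanh J$, a field $h\ge0$, and a product initial state with all $m_i(0)=m_0$.

\subsection{Formalism}

Let $T^s(x_1,\dots,x_\gamma)$ be the mean of $\tanh(h+Js+J\sum_k\s_k)$ over independent spins with means $x_k$. Given $\gamma$ incoming trajectories $X_k(t)$, define $X=\Psi(X_1,\dots,X_\gamma)$ by
\begin{equation}
\dot X^s=-X^s+\sum_{\s=\pm}\frac{1+\s X^s}{2}\,T^s(X_1^\s,\dots,X_\gamma^\s),\qquad X^s(0)=m_0,
\label{eq:psi}
\end{equation}
for $s=-1,0,1$. For $s=\pm1$ this is (\ref{eq:cme}), and for $s=0$ it is the equation of a magnetization. The average equation of \cite{DMM} factorizes averages of products and moves averages inside the hyperbolic tangent. We avoid both steps by keeping the law of the trajectory, as is usual for cavity fields in equilibrium:
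\begin{equation}
X\overset{d}{=}\Psi(X_1,\dots,X_\gamma),\qquad m(t)=\E X^0(t).
\label{eq:rde}
\end{equation}
Here $\gamma$ is Poisson with mean $\lambda$ and the $X_k$ are independent copies of $X$.

\subsection{The thermodynamic limit}

\begin{theorem}\label{th:av}
Equation (\ref{eq:rde}) has a unique solution among laws of continuous paths in $[-1,1]^3$. Iterating it $d$ times from any law gives $m(t)$ with error at most $2(\lambda\theta t)^d/d!$. The CME magnetization $m_N(t)=N^{-1}\sum_im_i(t)$ converges to $m(t)$ in probability, uniformly on bounded time intervals.
\end{theorem}

\begin{proof}
By (\ref{eq:tanh}), $0\le\p T^s/\p x_k\le\theta$. The coefficient of $X^s$ in (\ref{eq:psi}) is $-D\le0$. Therefore two sets of inputs give outputs with
\[
\|X(t)-\tilde X(t)\|_\infty\le\theta\sum_k\int_0^t\|X_k(\tau)-\tilde X_k(\tau)\|_\infty\,d\tau .
\]
On a tree with $N_d$ vertices at depth $d$, an arbitrary change of the messages sent by those vertices thus changes the output at the root by at most $2N_d(\theta t)^d/d!$. On the Poisson Galton-Watson tree $\E N_d=\lambda^d$. The iterates therefore converge to a limit that does not depend on the starting law, which proves the first two claims.

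In the finite graph, the same bound compares $m_i(t)$ with a function of the ball of radius $d$ around $i$, whenever this ball is a tree. This function, and the error bound truncated at $2$, are bounded and local. The empirical law of the balls converges in probability to that of the Galton-Watson tree. Letting $N\to\infty$ and then $d\to\infty$ gives convergence at each $t$, and $|\dot m_N|\le2$ makes it locally uniform.
\end{proof}

The long time limit of $m(t)$ is computed in Corollary~\ref{cor:av} below.

\section{Long time dynamics and Belief Propagation}

We return to an arbitrary finite graph. In terms of cavity fields, the BP map is
\begin{equation}
\B(u)_{i\to j}=h_i+\sum_{k\in\p i\setminus j}f_{ik}(u_{k\to i}),\qquad f_{ik}(u)=\artanh(\tanh J_{ik}\tanh u).
\end{equation}

\subsection{The stationary equations and the coupling defect}

Following \cite{DMM}, we give each message its own field and coupling:
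\begin{equation}
x^s_{i\to j}=\tanh\big[u_{i\to j}+(J_{ij}+\delta_{i\to j})s\big].
\label{eq:param}
\end{equation}
We call $\delta$ the \emph{defect}, and write $\xi(u)$ for the point with fields $u$ and no defect.

Fix $i\to j$, and abbreviate $J_k=J_{ik}$, $u_k=u_{k\to i}$, $\delta_k=\delta_{k\to i}$ for $k\in\p i\setminus j$. Define
\begin{equation}
Z_s(v)=\sum_{\{\s_k\}}e^{\sum_kv_k\s_k}\,g\Big(h_i+J_{ij}s+\sum_kJ_k\s_k\Big),\qquad
\Phi(v)=\log\frac{Z_-(v)}{Z_+(v)} .
\label{eq:Z}
\end{equation}
The function $\Phi$ is bounded and real analytic. Inserting (\ref{eq:param}) in (\ref{eq:rates}) gives
\begin{equation}
y^s\equiv\frac12\log\frac{R^s_\uparrow}{R^s_\downarrow}
=h_i+J_{ij}s+\frac12\sum_k\log\frac{\cosh(u_k+J_k+\delta_k)}{\cosh(u_k-J_k-\delta_k)}
+\frac12\log\frac{Z_s(u-\delta)}{Z_s(u+\delta)} .
\label{eq:y}
\end{equation}
The defect of $F(x)$ is $(y^+-y^-)/2-J_{ij}$, that is,
\begin{equation}
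\Gamma_{i\to j}(u,\delta)=\frac14\big[\Phi(u+\delta)-\Phi(u-\delta)\big].
\label{eq:gamma}
\end{equation}
If $\delta=0$, the function $g$ drops out of (\ref{eq:y}) and we find
\begin{equation}
F(\xi(u))=\xi(\B(u)).
\label{eq:conj}
\end{equation}
So the stationary states without defect are exactly the BP fixed points. The same computation gives their magnetizations, $m_i=\tanh[h_i+\sum_{k\in\p i}f_{ik}(u_{k\to i})]$, which are those of BP.

The detailed balance assumption of \cite{DMM} forces the defects to vanish. Stationarity alone gives only $\delta=\Gamma(u,\delta)$, and we must decide whether this equation has other solutions.

\subsection{Stationary states are Belief Propagation fixed points}

Let $M$ be the matrix on directed edges with entries $M_{i\to j,\,k\to i}=\theta_{ij}\theta_{ik}$ for $k\in\p i\setminus j$, and zero otherwise. It is similar to the non-backtracking matrix with weights $\theta_{ij}^2$. Let $\rho$ be its spectral radius. We consider two conditions:
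\begin{itemize}
\item[(C1)] all $|J_{ij}|$ are equal and $\log g$ is concave;
\item[(C2)] the rates are Glauber's and $\rho\le1$.
\end{itemize}

We treat also the closure of \cite{AMM}. There each directed edge carries a joint law $p_{i\to j}(\s_i,\s_j)$, whose conditional means are the messages. It evolves as a chain with four states: $\s_i$ flips with the rates (\ref{eq:rates}), and $\s_j$ flips as if $i$ were its only neighbour. The equation for $m_i$ is unchanged.

\begin{theorem}\label{th:rigid}
Assume (C1) or (C2), with arbitrary fields and arbitrary signs of the couplings. The stationary states of the CME are exactly the points $\xi(u)$ with $u=\B(u)$. The same holds for the stationary messages of the closure of \cite{AMM}.
\end{theorem}

The key is the following estimate, proved in Appendix A.

\begin{lemma}\label{lem}
Under (C1), $\sum_k|\p_k\Phi|<2$ everywhere. For Glauber rates and arbitrary couplings, $|\p_k\Phi|\le2\theta_{ij}\theta_{ik}$ everywhere.
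\end{lemma}

It yields a maximum principle that is insensitive to the cavity fields.

\begin{lemma}\label{lem:max}
Assume (C1) or (C2). Let $\Delta\ge0$ be a vector on directed edges. Suppose that for each $e$ there are $u$ and $\delta$, with $|\delta|\le\Delta$ componentwise, such that $\Delta_e\le|\Gamma_e(u,\delta)|$. Then $\Delta=0$.
\end{lemma}

\begin{proof}
Suppose $\Delta\ne0$. For a given $e$ put $\varphi(\tau)=\Phi(u+\tau\delta)$, so that $\Gamma_e=\frac14\int_{-1}^1\varphi'(\tau)\,d\tau$.

Under (C1), Lemma~\ref{lem} gives $|\Gamma_e|<\max\Delta$. This is a contradiction at an edge where the maximum is attained.

Under (C2), it gives $|\varphi'|\le2(M\Delta)_e$, hence $\Delta_e\le(M\Delta)_e$. If equality held with $\Delta_e>0$, then $\varphi'$ would be a nonzero constant on $[-1,1]$. By analyticity it would be constant on the real line, which is impossible because $\Phi$ is bounded. Thus $M\Delta\ge(1+\epsilon)\Delta$ for some $\epsilon>0$. As $M$ is nonnegative, this implies $\rho>1$.
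\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
For the CME, apply Lemma~\ref{lem:max} with $\Delta=|\delta|$ and use (\ref{eq:conj}).

For the closure of \cite{AMM}, a stationary law is positive, so it can be written as $p_{i\to j}\propto\exp[u\s_i+b\s_j+(J_{ij}+\delta)\s_i\s_j]$. Its conditional means have the form (\ref{eq:param}). In a stationary state the same net current crosses the four links of the cycle
\[
(-,+)\to(+,+)\to(+,-)\to(-,-)\to(-,+).
\]
Half the logarithm of the ratio of forward to backward flux on these links is, in order,
\[
y^+-u-J_{ij}-\delta,\qquad b-h_j+\delta,\qquad u-J_{ij}-\delta-y^-,\qquad h_j-b+\delta .
\]
All four numbers have the sign of the current. The first and third add to $2(\Gamma-\delta)$, and the other two add to $2\delta$. Hence $|\delta|\le|\Gamma|$ on every edge, and Lemma~\ref{lem:max} gives $\delta=0$. The current then vanishes, so $y^s=u+J_{ij}s$, which is the BP equation. Conversely, a BP fixed point with $b=h_j$ makes the four numbers vanish.
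\end{proof}

Condition (C1) covers the ferromagnet, the random field model and the $\pm J$ spin glass at all temperatures. These are the three models on random graphs studied in \cite{CME}.

Condition (C2) is the Kesten-Stigum condition \cite{KS} for the given graph. It is weaker than the standard sufficient condition for uniqueness of the BP fixed point \cite{Mooij}, in which the weights are $\theta_{ij}$ instead of $\theta^2_{ij}$. Take an Erd\H{o}s-R\'enyi graph with $\lambda>1$ and bounded i.i.d.\ couplings, so that the weights $w=\theta_{ij}^2$ are at most some $w_0<1$. By \cite{SM}, with probability tending to one,
\[
\rho\le(1+o(1))\max\big\{\lambda\E w,\ (\lambda\E w^2)^{1/2},\ w_0\big\}.
\]
So (C2) holds with high probability when $\lambda\,\E\tanh^2J<1$, that is, above the Viana-Bray spin glass temperature \cite{VB}.

\subsection{Convergence in the ferromagnet}

If all $J_{ij}>0$ then $\B$ is monotone. Its iterates from $u=+\infty$ decrease to the largest fixed point $\bar u$, and those from $-\infty$ increase to the smallest one $\underline u$. This fact and the use of concavity below are standard for BP \cite{DM,Koehler}. The difficulty here is that trajectories of the CME carry a defect.

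\begin{theorem}\label{th:conv}
Let all $J_{ij}>0$ and let the rates be attractive.

(i) Every trajectory of the CME satisfies $\xi(\underline u)\le\liminf x\le\limsup x\le\xi(\bar u)$. The one that starts fully magnetized decreases to $\xi(\bar u)$.

(ii) Assume also that all $h_i=0$, that $g$ is even, and that (C1) or (C2) holds. Then every product state with all $m_i(0)>0$ converges to $\xi(\bar u)$.
\end{theorem}

\begin{proof}
(i) Let $\mathbf 1$ be the point with all messages equal to one. By (\ref{eq:trap}) and induction, $\limsup x\le F^n(\mathbf 1)$ for every $n$. But $\mathbf 1=\xi(+\infty)$, so (\ref{eq:conj}) gives $F^n(\mathbf 1)=\xi(\B^n(+\infty))\to\xi(\bar u)$. The lower bound is symmetric. The trajectory from $\mathbf 1$ lies above the stationary point $\xi(\bar u)$ and above its own time shifts, by comparison. The magnetizations follow, since adding them keeps the system cooperative.

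(ii) Let $z(t)$ be the trajectory from the origin. By the symmetry $x^s\to-x^{-s}$ its fields $u$ vanish at all times. By (\ref{eq:trap}) its limit set $\Omega$ lies in the interior of the cube, and $\Delta_e=\max_\Omega|\delta_e|$ satisfies $\Delta_e\le\max_\Omega|\Gamma_e|$. Lemma~\ref{lem:max} gives $\Delta=0$, so $z(t)\to\xi(0)$. Moreover $x(t)>z(t)$ in every component, because cooperativity gives $\dot x_\alpha-\dot z_\alpha\ge-D_\alpha(z)(x_\alpha-z_\alpha)$.

If $\bar u=0$ we are done by (i). Otherwise we use that $f_{ik}$ vanishes at zero and is strictly concave on $[0,\infty)$. On every edge with $\bar u_e>0$ this gives
\begin{equation}
(\B'(0)\bar u)_e>\bar u_e,\qquad \B(\eta\bar u)_e>\eta\bar u_e\quad(0<\eta<1).
\label{eq:conc}
\end{equation}
Put $\phi=\xi'(0)\bar u\ge0$. Differentiating (\ref{eq:conj}) we get $V'(\xi(0))\phi=D\,\xi'(0)[\B'(0)\bar u-\bar u]$, which is positive wherever $\phi$ is. Hence $V(z(t)+\epsilon\phi)\ge V(z(t))$ for all $t$ beyond some $t_0$ and all small $\epsilon>0$. In components with $\phi_\alpha>0$ this follows from the continuity of $V'$, and in the others from cooperativity.

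Choose $\epsilon$ so small that $z(t_0)+\epsilon\phi\le x(t_0)$. Comparison gives $\liminf x\ge\xi(0)+\epsilon\phi$, and so $\liminf x\ge\xi(\eta\bar u)$ for some $\eta\in(0,1]$. Take the largest such $\eta$. By (\ref{eq:trap}) and (\ref{eq:conj}), $\liminf x\ge\xi(\B(\eta\bar u))$. This contradicts (\ref{eq:conc}) unless $\eta=1$.
\end{proof}

Part (i) proves, for all ferromagnetic couplings and all fields, the agreement observed numerically in \cite{DMM}. It also determines the long time limit of the average equation.

\begin{corollary}\label{cor:av}
In the setting of Theorem~\ref{th:av} with $m_0=1$, the function $m(t)$ decreases to $m_+=\E\tanh\bar u$, where $\bar u$ is the largest solution of $u\overset{d}{=}h+\sum_{k=1}^\gamma f(u_k)$. If $h>0$, or if $\lambda\theta\le1$, then $\sup_{t\ge0}|m_N(t)-m(t)|\to0$ in probability.
\end{corollary}

\begin{proof}
The bound $\limsup x\le F^n(\mathbf 1)$ holds on the Galton-Watson tree, since each message has finitely many inputs. The bound $x(t)\ge\xi(\bar u)$ holds on the tree truncated at depth $d$ with boundary messages frozen at one, and passes to the limit by the proof of Theorem~\ref{th:av}. So $m(t)\to m_+$, and $m$ is monotone because each $m_N$ is.

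For $t\ge t_1$ we have $m_N(\infty)\le m_N(t)\le m_N(t_1)$, so it remains to bound $m_N(\infty)$ from below. It is at least the magnetization given by $n$ BP iterations from $u=0$. This is the average of a bounded local function, and converges to the corresponding tree value. For $h>0$ the distributional recursion has a unique nonnegative solution, which attracts the iteration from zero (\cite{DM}, Lemma 2.3). The tree value then tends to $m_+$ as $n\to\infty$. For $h=0$ and $\lambda\theta\le1$, a nonzero $\bar u$ would give $\E\bar u<\lambda\theta\,\E\bar u$, so $m_+=0$ and the bound $m_N\ge0$ suffices.
\end{proof}

The value $m_+$ is the equilibrium magnetization of the plus state on the tree. At $h=0$ it is positive exactly when $\lambda\theta>1$ \cite{Lyons}. Equation (\ref{eq:rde}) therefore has the exact critical temperature and the exact final magnetization.

\subsection{Spurious stationary states}

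We now show that the hypotheses of Theorem~\ref{th:rigid} are needed. Take a bipartite graph, the \emph{core}, with degrees $\gamma_a+1$ and $\gamma_b+1$ on its sides $a$ and $b$. Put a coupling $J>0$ on its edges, and attach to each of its vertices a leaf with coupling $L>0$. There are no fields. With $\theta=\tanh J$ we have $\rho=\sqrt{\gamma_a\gamma_b}\,\theta^2$ for every $L$, because no closed non-backtracking walk visits a leaf.

\begin{theorem}\label{th:spur}
Consider the CME with Glauber rates on this ferromagnet.

(i) If $\gamma_a=\gamma_b$ and $\rho>1$, then for all large $L$ there is a stationary state with nonzero defects.

(ii) Let $\gamma_a=2n$ and $\gamma_b=n$, with $n\ge n_0(J)$ and $L\ge L_0(J,n)$. There is a linearly stable stationary state with all $m_i=0$ and $|\delta|\ge J/2$ on every core edge. It attracts every product state with sufficiently small magnetizations.

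Both statements also hold on the core alone, where all couplings are equal, for the attractive rates $g=2\cosh H$.
\end{theorem}

\begin{proof}
Messages sent to a leaf do not influence other messages, so we may ignore them. Messages sent by a leaf obey $\dot x^s=s\tanh L-x^s$. Once they are stationary, averaging (\ref{eq:rates}) over the leaf gives the CME on the core, with $g$ replaced by
\begin{equation}
\frac{g(H+L)+g(H-L)}{2\cosh L}\equiv e^{-2L}g_L(H),\qquad g_L(H)\xrightarrow[L\to\infty]{}2\cosh H .
\label{eq:gL}
\end{equation}
The prefactor only changes the unit of time. The field $H$ takes finitely many values, so the vector field and the map $F$ built from $g_L$ converge together with their derivatives.

Consider states with $u=0$ in which the defect, $\delta_a$ or $\delta_b$, depends only on the side that sends the message. By symmetry, $F$ and the flow preserve this set. For $g=2\cosh H$ and all $v_k=v$, the sum (\ref{eq:Z}) is
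\[
Z_s=e^{Js}[2\cosh(v+J)]^{\gamma}+e^{-Js}[2\cosh(v-J)]^{\gamma}\propto\cosh\big(Js+\gamma f(v)\big),
\]
where $\gamma$ is the number of incoming messages. Then (\ref{eq:gamma}) becomes
\begin{equation}
\Gamma_\infty(\delta)=-f\big(\gamma f(\delta)\big),\qquad \Gamma_\infty'(0)=-\gamma\theta^2 .
\end{equation}
The corresponding function $\Gamma_L$ is odd and bounded. If $\gamma\theta^2>1$, then $\Gamma_L'(0)<-1$ for all large $L$, including $L=\infty$. So there is $\delta^*>0$ with $\Gamma_L(\delta^*)=-\delta^*$, and the state $\delta_a=-\delta_b=\delta^*$ is stationary. This proves (i). Part (ii) is proved in Appendix B.
\end{proof}

On the family in (i), Theorems~\ref{th:rigid} and \ref{th:spur} give an exact dichotomy: spurious states exist for some $L$ if and only if $\rho>1$. The constant in (C2) is therefore optimal. The last sentence of Theorem~\ref{th:spur} shows that concavity cannot be dropped from (C1).

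In these states $p(\s_i|\s_j)$ and $p(\s_j|\s_i)$ have different couplings, so they are not the conditionals of any joint distribution. They are not caused by short loops, since the core may have arbitrarily large girth. In case (ii), BP is in its ordered phase, as $nf(J)\ge J$ for large $n$ implies $\bar u\ge J$ on the core. Yet the CME erases a small initial magnetization, in contrast with Theorem~\ref{th:conv}(ii).

\section{Conclusions}

The stationary CME consists of the BP equations coupled to one defect per directed edge. We proved that the defects vanish at every temperature when the couplings have equal magnitude and $\log g$ is concave. For general couplings and Glauber rates they vanish up to the Kesten-Stigum threshold. No detailed balance of the closure is assumed, and the results cover the refined closure of \cite{AMM}. Beyond the threshold the CME can have spurious states, even stable ones in a ferromagnet. We also proved convergence to BP in ferromagnets and found the exact average equation on Erd\H{o}s-R\'enyi graphs.

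These results concern the closures, and do not bound their error against the true transient dynamics. At zero field in the ordered phase, Corollary~\ref{cor:av} takes $N\to\infty$ before $t\to\infty$. We do not know whether the closure of \cite{AMM} has spurious states for Glauber rates when $\rho>1$, and we have not treated the larger clusters of \cite{Hier}.

\section*{Appendix A}

Here we prove Lemma~\ref{lem}. Let $\langle\cdot\rangle_s$ be the average with the weights of $Z_s(v)$, so that $\p_k\Phi=\langle\s_k\rangle_--\langle\s_k\rangle_+$.

\emph{Equal magnitudes.} Changing the sign of $s$ or of some $\s_k$ only reflects $v_k$ or changes the sign of $\Phi$. So we may assume that all couplings equal $J>0$. Let $n$ be the number of positive spins among the $\gamma$ summed in (\ref{eq:Z}). Let $e_n$ be the elementary symmetric polynomials in $z_k=e^{2v_k}$, and put $g_n=g(h_i+J(2n-\gamma-1))$. The law of $n$ is proportional to $e_ng_n$ for $s=-1$, and to $e_ng_{n+1}$ for $s=+1$. We use that a monotone likelihood ratio implies stochastic order.

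Since $\log g$ is concave, $g_{n+1}/g_n$ is nonincreasing. Thus $n$ is stochastically smaller for $s=+1$. Given $n$, the probability that $\s_k=+1$ does not depend on $s$ and equals
\[
\frac{z_k\hat e_{n-1}}{z_k\hat e_{n-1}+\hat e_n},
\]
where $\hat e$ omits the variable $z_k$. By Newton's inequalities $\hat e_{n-1}/\hat e_n$ is nondecreasing, and hence so is this probability. (This is a case of Efron's monotonicity theorem \cite{Efron}.) It follows that $\p_k\Phi\ge0$.

Now compare the law of $n+1$ for $s=+1$ with the law of $n$ for $s=-1$. At the value $l$ their weights are $e_{l-1}g_l$ and $e_lg_l$. By Newton's inequalities again, the ratio increases from $0$ at $l=0$ to $\infty$ at $l=\gamma+1$. The laws are thus ordered and distinct, so $\langle n\rangle_++1>\langle n\rangle_-$. Therefore
\[
\sum_k|\p_k\Phi|=2\big(\langle n\rangle_--\langle n\rangle_+\big)<2 .
\]

\emph{Glauber rates.} Fix $k$ and sum over the other spins. This gives
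\[
Z_s=\sum_{\s_k}e^{v_k\s_k}G(J_{ij}s+J_k\s_k),\qquad G(z)=\sum_l\frac{c_l}{\cosh(z+a_l)},\quad c_l>0 .
\]
Let a bar denote the average over $l$ weighted by the terms of $G(z)$, and put $t_l=\tanh(z+a_l)$. Then $\psi=G'/G=-\bar t$ and $\psi'=2\overline{t^2}-1-\psi^2$. Since $\psi^2\le\overline{t^2}<1$, we obtain
\[
|\psi'|\le1-\psi^2 .
\]
So $\artanh\psi$ is $1$-Lipschitz, and (\ref{eq:tanh}) gives $|\psi(z)-\psi(-z)|\le2\tanh|z|$. The left side is the modulus of the derivative of the even function $Q(z)=\log[G(z)G(-z)]$.

Write $\log G(J_{ij}s+J_k\s_k)=b_0+b_1s+b_2\s_k+Ks\s_k$. Then $4K=Q(J_{ij}+J_k)-Q(J_{ij}-J_k)$, and integration gives
\[
4|K|\le2\left|\log\frac{\cosh(J_{ij}+J_k)}{\cosh(J_{ij}-J_k)}\right|=4\artanh(\theta_{ij}\theta_{ik}).
\]
Finally $\langle\s_k\rangle_s=\tanh(v_k+b_2+Ks)$. By (\ref{eq:tanh}), $|\p_k\Phi|\le2\tanh|K|\le2\theta_{ij}\theta_{ik}$. \qed

\section*{Appendix B}

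Here we prove Theorem~\ref{th:spur}(ii), first for $g=2\cosh H$ on the core and then for finite $L$.

\emph{The limiting model.} With $w(x)=\cosh2J-x\sinh2J$, the rates (\ref{eq:rates}) are
\begin{equation}
R^s_\uparrow=1+e^{2Js}\prod_kw(-x^-_{k\to i}),\qquad R^s_\downarrow=1+e^{-2Js}\prod_kw(x^+_{k\to i}).
\label{eq:limrates}
\end{equation}
The trajectory from the origin has $x^s=sx_a$ or $x^s=sx_b$, according to the side that sends the message. For $c=a,b$ it obeys
\[
\dot x_c=2\big[W_c(\sinh2J-x_c\cosh2J)-x_c\big],\qquad W_a=w(x_b)^{2n},\quad W_b=w(x_a)^n ,
\]
and it stays in $[0,\tanh2J]^2$. Put $x_1=\tanh(J/2)$, $x_2=\tanh(3J/2)$ and $q=2\cosh J-1>1$. Then
\[
w(x_1)=q,\qquad w(x_2)=1/q,\qquad q^2-\cosh2J=2(\cosh J-1)^2>0 .
\]
As long as $x_a\le x_2$ and $x_b\le x_1$, we have $\dot x_a\ge2(\kappa q^{2n}-1)$, where $\kappa=\sinh2J-x_2\cosh2J>0$. At all times $\dot x_b\le2(\cosh2J)^n\sinh2J$. So for large $n$, $x_a$ reaches $x_2$ before $x_b$ reaches $x_1$, and the trajectory enters the rectangle
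\[
\mathcal R=[x_2,\tanh2J]\times[0,x_1].
\]
In $\mathcal R$ we have $\delta_a\ge J/2$, $\delta_b\le-J/2$, $W_a\ge q^{2n}$ and $W_b\le q^{-n}$. For large $n$ the vector field therefore points strictly inwards on all four sides.

Let $\Lambda_c$ be the largest absolute row sum of the Jacobian $F'$, over messages sent by side $c$ and points of $\mathcal R$. The derivatives are taken with respect to all core messages, with no symmetry imposed. From (\ref{eq:limrates}) and $w\ge e^{-2J}$, such a row sum is at most $\gamma_c\,e^{2J}\sinh(2J)\min\{1,e^{2J}W_c\}$. Hence
\begin{equation}
\Lambda_a\Lambda_b\le C(J)\,n^2q^{-n}<\tfrac12
\label{eq:contr}
\end{equation}
for large $n$. By (\ref{eq:trap}), the widths $\omega_c=\limsup x_c-\liminf x_c$ satisfy $\omega_a\le\Lambda_a\omega_b$ and $\omega_b\le\Lambda_b\omega_a$. Both vanish, so the trajectory converges to a stationary state in $\mathcal R$. Its magnetizations vanish by symmetry.

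Give weight $\sqrt{\Lambda_c}$ to the messages sent by side $c$. The weighted row sums of $F'$ are at most $\sqrt{\Lambda_a\Lambda_b}<1$. By Gershgorin's theorem, all eigenvalues of the linearization $D(F'-I)$ have negative real part. The basin of this state is therefore open, and it contains the origin. So it contains all product states with small enough magnetizations.

\emph{Finite $L$.} Fix $n$, and let $V_L$ be the vector field on the core with the rates $g_L$ of (\ref{eq:gL}). Starting from the origin, the messages sent by the leaves are $s(1-e^{-t})\tanh L$. Compared with stationary leaves, this adds $\frac12e^{-t}[1+O(e^{-2L})]$ to both $R_\uparrow$ and $R_\downarrow$. The core messages thus obey
\[
\dot x=e^{-2L}V_L(x)-e^{-t}x+O(e^{-t-2L}).
\]
Up to $t=L$ this gives $x=O(Le^{-2L})$. After that time the last two terms have total integral $O(e^{-L})$. By Gronwall's inequality, in the time $\tau=e^{-2L}t$ the trajectory converges to that of the limiting model, uniformly on bounded intervals.

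For large $L$ it is therefore in the interior of $\mathcal R$ at a fixed $\tau_1>0$. From then on the last two terms are $o(e^{-2L})$, so the field still points inwards and the trajectory stays in $\mathcal R$. The bound (\ref{eq:contr}) also persists for large $L$, and the arguments for convergence and stability apply as before. The remaining messages and the magnetizations add only triangular blocks with negative diagonal to the linearization. \qed

\begin{thebibliography}{99}
\bibitem{Glauber} R. J. Glauber, J. Math. Phys. \textbf{4}, 294 (1963).
\bibitem{Semerjian} G. Semerjian and M. Weigt, J. Phys. A \textbf{37}, 5525 (2004).
\bibitem{Hatchett} J. P. L. Hatchett, I. P\'erez Castillo, A. C. C. Coolen and N. S. Skantzos, Phys. Rev. Lett. \textbf{95}, 117204 (2005).
\bibitem{Neri} I. Neri and D. Boll\'e, J. Stat. Mech. P08009 (2009).
\bibitem{Metz} F. L. Metz and I. P\'erez Castillo, arXiv:2606.08689 (2026).
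\bibitem{CME} E. Aurell, G. Del Ferraro, E. Dom\'inguez and R. Mulet, Phys. Rev. E \textbf{95}, 052119 (2017).
\bibitem{CMEappl} E. Aurell, E. Dom\'inguez, D. Machado and R. Mulet, Phys. Rev. E \textbf{97}, 050103(R) (2018); Phys. Rev. Lett. \textbf{123}, 230602 (2019).
\bibitem{Hier} D. Machado and R. Mulet, Phys. Rev. E \textbf{104}, 054303 (2021).
\bibitem{AMM} E. Aurell, D. Machado P\'erez and R. Mulet, \emph{A closure for the Master Equation starting from the Dynamic Cavity Method}, arXiv:2211.09692 (2022).
\bibitem{DMM} E. Dom\'inguez, D. Machado and R. Mulet, J. Stat. Mech. 073304 (2020), arXiv:2004.03674.
\bibitem{Three} E. Aurell and H. Mahmoudi, \emph{Three lemmas on the dynamic cavity method}, arXiv:1104.0649 (2011).
\bibitem{Smith} H. L. Smith, \emph{Monotone Dynamical Systems} (American Mathematical Society, 1995), Chapter 3.
\bibitem{KS} H. Kesten and B. P. Stigum, Ann. Math. Statist. \textbf{37}, 1463 (1966).
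\bibitem{Mooij} J. M. Mooij and H. J. Kappen, IEEE Trans. Inf. Theory \textbf{53}, 4422 (2007).
\bibitem{SM} L. Stephan and L. Massouli\'e, \emph{Non-backtracking spectra of weighted inhomogeneous random graphs}, arXiv:2004.07408 (2020).
\bibitem{VB} L. Viana and A. J. Bray, J. Phys. C \textbf{18}, 3037 (1985).
\bibitem{DM} A. Dembo and A. Montanari, Ann. Appl. Probab. \textbf{20}, 565 (2010).
\bibitem{Koehler} F. Koehler, \emph{Fast convergence of Belief Propagation to global optima: beyond correlation decay}, arXiv:1905.09992 (2019).
\bibitem{Lyons} R. Lyons, Commun. Math. Phys. \textbf{125}, 337 (1989).
\bibitem{Efron} B. Efron, Ann. Math. Statist. \textbf{36}, 272 (1965).
\end{thebibliography}

\end{document}
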